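# Which Lévy processes are intrinsically ultracontractive?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Lévy processes with bounded densities in $\mathbb R^d$, $d\ge2$, that are intrinsically ultracontractive (IU) on every bounded domain. The necessary and sufficient condition is that the Lévy measure charges every bounded domain having the origin on its boundary. We then treat Lévy measures that may be arbitrarily singular, assuming only a lower ellipticity bound of order $\alpha$. Such a process is IU on every bounded $C^\gamma$ domain with $\gamma>1-\alpha/2$, and so on every bounded Lipschitz domain. For symmetric or strictly stable processes, $\gamma>1-\alpha$ suffices. Both thresholds are sharp for $\alpha<1$.

## 1. Introduction

Let $X$ be a Lévy process in $\mathbb R^d$ with Gaussian covariance $Q$, Lévy measure $\nu$ and arbitrary drift. Throughout we use the usual assumption

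**(B)** for each $t>0$, $X_t$ has a bounded density $p_t$.

A *domain* is a nonempty connected open set. For a bounded domain $D$, let $\tau_D=\inf\{t\ge0:X_t\notin D\}$, and let $p_D(t,x,y)$ be the transition density of $X$ killed at $\tau_D$. Hats refer to the dual process $-X$.

If $p_D>0$ everywhere, the killed semigroup and its dual have bounded, continuous, strictly positive ground states $\varphi,\hat\varphi$, with a common eigenvalue $e^{-\lambda_Dt}\le1$ [KS, Section 3]. We normalize them to have supremum $1$. We say that $X$ is *IU on $D$* if $p_D>0$ and, for every $t>0$,
$$p_D(t,x,y)\le C_t\,\varphi(x)\hat\varphi(y),\qquad x,y\in D .$$
This notion is due to Davies and Simon [DS]. It implies the matching lower bound, the parabolic boundary Harnack principle, uniform exponential convergence to the quasi-stationary distribution, and bounded conditional lifetimes; see [KS].

### Previous results

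Brownian motion is IU on bounded domains lying locally above the graph of a continuous function, but not on all bounded domains [DS, Da, BB, A]. The isotropic stable process is IU on all bounded open sets (Kulczycki [K]; see also Chen and Song [CS]). Grzywny [G] and Kim and Song [KS] extended this to large classes of Lévy measures with full support. Grzywny also treated Lipschitz domains, for symmetric $\nu$ charging cones in all directions.

The most general results we know are those of X. Chen and J. Wang [CW]. They prove IU in two cases:

* $\operatorname{supp}\nu$ contains a ball around $0$, and $D$ is any bounded, roughly connected open set.
* $X$ is symmetric, $\operatorname{supp}\nu$ contains arbitrarily small annuli around $0$, all powers of $\log\operatorname{dist}(\cdot,\partial D)$ are integrable on $D$, and the symbol satisfies an integral condition.

These conditions are sufficient only, and all of them require jumps in every direction. They exclude, for instance, processes with independent coordinates, for which even the Harnack inequality can fail [BC]. For the rectilinear stable process, the heat kernel bounds of Z.-Q. Chen, Hu and Zhao [CHZ] give IU on bounded $C^{1,1}$ sets satisfying an additional geometric condition.

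### New results

**Theorem 1.** *Let $d\ge2$ and assume (B). The following are equivalent.*

*(a) $X$ is IU on every bounded domain.*

*(b) $\nu(U)>0$ for every bounded domain $U$ with $0\in\partial U$.*

*(c) On every bounded domain, $p_D>0$, $\varphi(x)\asymp\mathbb E^x\tau_D$ and $\hat\varphi(x)\asymp\hat{\mathbb E}^x\tau_D$.*

*In that case $p_D(t,x,y)\le C_D\,t^{-2}\|p_{t/3}\|_\infty\,\varphi(x)\hat\varphi(y)$.*

Condition (b) holds if $\operatorname{supp}\nu$ contains arbitrarily small spheres around $0$. So in the second result of [CW], symmetry, the condition on $D$ and the condition on the symbol can all be removed.

When (b) fails, the geometry of $D$ matters. For $0<\gamma\le1$, a *$C^\gamma$ domain* is a bounded domain which, near each boundary point and in suitable orthonormal coordinates, is the region above the graph of a $\gamma$-Hölder function. Here $\gamma=1$ means Lipschitz. For $\gamma=0$ we require only a continuous function. Put
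$$\sigma(r)^2=\min_{|\theta|=1}\Big(\langle\theta,Q\theta\rangle+\int_{|z|\le r}\langle\theta,z\rangle_+^2\,\nu(dz)\Big),$$
and for $0<\alpha\le2$ consider the condition

**(O$_\alpha$)** $\quad\sigma(r)^2\ge c_0r^{2-\alpha}$ for $0<r\le1$, with some $c_0>0$.

For symmetric $X$ this is Orey's classical nondegeneracy condition [O]. The positive part excludes one-sided processes such as subordinators, for which $p_D$ is not positive.

The condition implies (B), by Lemma 8, and it is preserved when any independent Lévy process is added to $X$. It involves no upper bound, scaling or absolute continuity. For example, the process generated by $-\sum_i(-\partial_i^2)^{\alpha_i/2}$ satisfies it with $\alpha=\min\alpha_i$.

**Theorem 2.** *Let $D$ be a $C^\gamma$ domain, $0\le\gamma\le1$. Then $X$ is IU on $D$ in each of the following cases.*

*(a) (O$_\alpha$) holds and $\gamma>1-\alpha/2$. This includes all bounded Lipschitz domains.*

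*(b) (O$_\alpha$) holds, $X$ is symmetric or strictly $\alpha$-stable, and $\gamma>1-\alpha$. For $\alpha>1$ this includes all $C^0$ domains.*

*(c) $X$ is symmetric, $\int_0^1\|\nabla p_t\|_{L^1}\,dt<\infty$, and $\gamma$ is arbitrary.*

The gap between the thresholds in (a) and (b) is real.

**Theorem 3.** *(a) Let $d\ge2$ and $\alpha<1$. Let $X$ be strictly $\alpha$-stable and satisfy (O$_\alpha$), and suppose its spectral measure does not have full support. Then IU fails on some $C^{1-\alpha}$ domain.*

*(b) Let $0<\alpha\le1$ and $0<\gamma<1-\alpha/2$. There are a planar Lévy process satisfying (O$_\alpha$) and a $C^\gamma$ domain on which it is not IU.*

The three theorems give a complete answer for stable processes in the Hölder scale.

**Corollary 4.** *Let $d\ge2$ and $0<\alpha<2$. Let $X$ be strictly $\alpha$-stable, with spectral measure $\mu$ not concentrated on a closed hemisphere. If $\mu$ has full support, then $X$ is IU on every bounded domain. Otherwise IU fails on some bounded domain, and for $0<\gamma\le1$,*
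$$X\text{ is IU on every }C^\gamma\text{ domain}\iff\alpha+\gamma>1 .$$

Theorem 1 also shows that [CW, Example 3.4] needs the additional assumption that the spectral measure has full support.

### Method

The earlier proofs for general Lévy processes reach the interior from the boundary in a bounded number of jumps. In Theorem 2 this may be impossible, and no Harnack inequality is available. We instead modify surviving paths so that they end in the interior.

A coupling first translates the path by an exact vector, however close to the boundary it runs (Lemma 9). We then steer the path by inserting jumps chosen with feedback (Lemma 10). The cost of both operations depends only on the lower ellipticity bound.

Constants $c,C$ may depend on $X$, $D$ and the fixed exponents. We write $[0,w]$ for a line segment.

## 2. Preliminaries

Every Lévy process started at $0$ satisfies [BSW, Theorem 5.1]
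$$\mathbb P\Big(\sup_{s\le t}|X_s|\ge R\Big)\le C_0\,t/R^2,\qquad 0<R\le1 .\tag{1}$$
Also, $\sup_x\mathbb E^x\tau_D<\infty$ for bounded $D$.

Under (B), $p_D(t,\cdot,\cdot)$ has a continuous version on $D\times D$, bounded by $\|p_t\|_\infty$. Indeed, the killed kernel $P^D_t(x,\cdot)$ differs from $P_\varepsilon P^D_{t-\varepsilon}(x,\cdot)$ by at most $\mathbb P^x(\tau_D\le\varepsilon)$ in total variation. By (1) and the continuity of translations in $L^1$, it is therefore continuous in $x\in D$ in total variation. If $k$ is a bounded density of $P^D_{t/3}$, Hunt's switching identity shows that
$$\iint P^D_{t/3}(x,dz)\,k(z,w)\,\hat P^D_{t/3}(y,dw)$$
is the required version.

When $p_D>0$, the process $\varphi(X_t)1_{\{t<\tau_D\}}$ is a supermartingale. Hence for every stopping time $T$,
$$\mathbb E^x[\varphi(X_T);\,T<\tau_D]\le\varphi(x).\tag{2}$$

**Lemma 5.** *Suppose $p_D>0$.*

*(a) If $\mathbb P^x(\tau_D>t)\le C_t\varphi(x)$ for all $t>0$, and likewise for the dual, then $X$ is IU on $D$.*

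*(b) If $X$ is IU on $D$, then for each $t>0$ there is a compact $K\subset D$ with $\inf_{x\in D}\mathbb P^x(X_t\in K\mid\tau_D>t)>0$.*

*Proof.* Part (a) follows from the Chapman–Kolmogorov bound
$$p_D(3t,x,y)\le\|p_t\|_\infty\,\mathbb P^x(\tau_D>t)\,\hat{\mathbb P}^y(\tau_D>t).\tag{3}$$
For (b), IU gives $\mathbb P^x(\tau_D>t)\le C\varphi(x)$, and also
$$e^{-\lambda_Dt}\varphi(x)\le\mathbb P^x(X_t\in K,\tau_D>t)+C_t\varphi(x)\int_{D\setminus K}\varphi\hat\varphi .$$
Take $K$ so large that the last term is at most half the left side. ∎

The next lemma is a form of the box method of Bass and Burdzy [BB]; see also [A]. Put
$$U_j=\{x\in D:\varphi(x)<e^{-j}\},$$
where $j$ always runs over powers of $2$.

**Lemma 6.** *Suppose $p_D>0$, and $\sup_y\mathbb P^y(\tau_{U_j}>s_j)\le e^{-3j}$ for all large $j$, where $\sum_js_j<\infty$. Then $\mathbb P^x(\tau_D>t)\le C_t\varphi(x)$ for all $t>0$.*

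*Proof.* Let $t_j=s_j+s_{2j}+s_{4j}+\cdots$ and $T_j=\tau_{U_j}$. Fix a large $J$ with $t_J\le t$. Under $\mathbb P^x$ we have $T_j=0$ for all large $j$. So on $\{\tau_D>t\}$, either $T_J\le t_J$, or there is $j\ge J$ with $T_{2j}\le t_{2j}$ and $T_j>t_j$.

By (2), $\mathbb P^x(T_j<\tau_D)\le e^j\varphi(x)$. The strong Markov property at $T_{2j}$ now gives
$$\mathbb P^x(\tau_D>t)\le\Big(e^J+\sum_{j\ge J}e^{2j}e^{-3j}\Big)\varphi(x).\qquad∎$$

Say that $X$ *follows segments* if, for all $|w|\le1$ and $\varepsilon>0$,
$$\mathbb P\big(\operatorname{dist}(X_s,[0,w])<\varepsilon\text{ for all }s\le t,\ |X_t-w|<\varepsilon\big)>0$$
for all sufficiently small $t$.

**Lemma 7.** *If $X$ follows segments or is symmetric, then $p_D>0$ on every bounded domain.*

*Proof.* Suppose $X$ follows segments, and let $B$ be an open ball with $\bar B\subset D$. Following a polygonal path shows that $\mathbb P^x(X_t\in B,\tau_D>t)>0$ for all $t$ below a threshold that is locally uniform in $x\in D$. Compactness of $\bar B$ and the Markov property extend this to all $t>0$.

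Thus $\{z:p_D(t,x,z)>0\}$ is open and dense in $D$. By duality, so is $\{z:p_D(t,z,y)>0\}$. Hence $p_D(2t,x,y)>0$.

In the symmetric case we argue as in [G]. The eigenfunction expansion shows that $p_D(t,x,y)$ is analytic in $t$. It also shows that $p_D(t,x,x)$, which is positive for small $t$, is positive for all $t$. The relation "$p_D(t,x,y)>0$ for some $t$" is then an equivalence relation with open classes, so it holds for all pairs. If $p_D(t,x,y)=0$, the Chapman–Kolmogorov equation gives $p_D(s,x,y)=0$ for all $s<t$. This contradicts analyticity. ∎

## 3. Proof of Theorem 1

**(b) ⇒ (c).** We first show that $X$ follows segments. The case $w=0$ is (1). For $w\ne0$, apply (b) to a short narrow cone around $w$. This gives a nonzero $z\in\operatorname{supp}\nu$ and $m\in\mathbb N$ with $|mz-w|<\varepsilon/3$.

Let $\delta<\min(|z|/2,\varepsilon/(3m))$. For small $t$, with positive probability $X$ makes exactly $m$ jumps in $B(z,\delta)$ before time $t$, while the independent remainder of $X$ stays in $B(0,\varepsilon/3)$. So $X$ follows segments, and $p_D>0$.

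The rest is a short form of Kulczycki's argument [K]. For $z\in\partial D$, the domain $D-z$ contains some $w\in\operatorname{supp}\nu$. Choose $r>0$ with $\bar B(z+w,2r)\subset D$. Then
$$\nu\big(\bar B(z+w,2r)-x\big)\ge\nu(B(w,r))>0\qquad\text{for }|x-z|<r.$$
Covering $\partial D$ by finitely many such balls $B(z,r)$, we find a compact $K\subset D$ with $\nu(K-x)\ge c$ for all $x\in D\setminus K$.

Let $T=\tau_{D\setminus K}$. By the Lévy system formula,
$$\mathbb P^x(T<\tau_D)\ge\mathbb E^x\int_0^T\nu(K-X_s)\,ds\ge c\,\mathbb E^xT .$$
Together with (2), this gives
$$\mathbb E^x\tau_D\le\mathbb E^xT+\mathbb P^x(T<\tau_D)\sup_y\mathbb E^y\tau_D\le C\,\mathbb P^x(T<\tau_D)\le C\varphi(x)/\min_K\varphi .$$
The reverse inequality follows by integrating $e^{-\lambda_Dt}\varphi(x)\le\mathbb P^x(\tau_D>t)$. The dual process also satisfies (b), so (c) holds.

**(c) ⇒ (a).** This, and the stated bound, follow from (3) and Markov's inequality.

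**(a) ⇒ (b).** Let $S=\operatorname{supp}\nu\cup\{0\}$.

*Claim.* Let $A,B$ be compact with $(A-B)\cap S=\emptyset$, and let $\varepsilon>0$. There is $m>0$ such that, for all $x\in B$ and all Borel sets $N$ with $|N|\le m$,
$$\mathbb P^x\big(X_t\in A\cup B\cup N\text{ for all }t\le1,\ X_1\in A\big)\le\varepsilon .$$

To see this, observe the path at the times $i/n$. Either one of these positions lies in $N$, or one of the increments lies in $A-B$. So the probability is at most
$$n\|p_{1/n}\|_\infty m+n\,\mathbb P(X_{1/n}\in A-B).$$
The second term tends to $0$ as $n\to\infty$, because $t^{-1}\mathbb P(X_t\in\cdot)\to\nu$ vaguely on $\mathbb R^d\setminus\{0\}$ [S, Corollary 8.9]. Choose $n$ first and then $m$. This proves the claim.

Suppose now that (a) holds, and that $U$ is a bounded domain with $0\in\partial U$ and $\nu(U)=0$. Then $U\cap S=\emptyset$. We build domains $D_n$ with closures in $U$ from rooms and corridors, starting from a ball $D_0$. Given $D_{n-1}$ and $m_1,\dots,m_{n-1}$, proceed as follows.

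1. Choose a ball $B_n$, with centre $x_n$ and closure in $U$, so close to $0$ that $(\bar D_{n-1}-\bar B_n)\cap S=\emptyset$. Require also $|B_n|\le2^{-n-1}m_i$ for all $i<n$.
2. By (a), $q_n=\mathbb P^{x_n}(\tau_{B_n}>1)>0$. Let $m_n$ be given by the Claim for $A=\bar D_{n-1}$, $B=\bar B_n$ and $\varepsilon=q_n/n$.
3. Join $B_n$ to $D_{n-1}$ by a polygonal arc in $U$. As $d\ge2$, the arc has a connected open neighbourhood $N_n$, with closure in $U$, such that $|N_n|\le2^{-n-1}m_i$ for all $i\le n$. Put $D_n=D_{n-1}\cup B_n\cup N_n$.

Then $D=\bigcup_nD_n$ is a bounded domain, and $|D\setminus(D_{n-1}\cup B_n)|\le m_n$. Hence
$$\mathbb P^{x_n}(X_1\in D_{n-1}\mid\tau_D>1)\le1/n.$$
Every compact subset of $D$ lies in $D_{n-1}$ for large $n$. This contradicts Lemma 5(b). ∎

## 4. Two ways to move a path

Write $G(t)=\|\nabla p_t\|_{L^1}$. This function is nonincreasing, and
$$\|p_t\|_\infty\le\|\partial_1\cdots\partial_dp_t\|_{L^1}\le G(t/d)^d.\tag{4}$$

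Gradient bounds are well known under two-sided hypotheses [SSW]. We need one under a lower bound alone. We use a Littlewood–Paley decomposition (compare [CZZ]), with a different affine normalization on each block.

**Lemma 8.** *Under (O$_\alpha$), $X_t$ has a density and $G(t)\le Ct^{-1/\alpha}$ for $t\le1$. In particular (B) holds.*

*Proof.* Let $\chi$ be a smooth function, supported in $\{1/2\le|\xi|\le2\}$, whose dyadic dilates form a partition of unity. Let $\Delta_\rho$ be the Fourier multiplier $\chi(\rho\xi)$, and let $\mu_t$ be the law of $X_t$. Fix $\rho\le t^{1/\alpha}$ and put $M^2=t\rho^{-\alpha}\ge1$.

Let $Y$ be the Gaussian part of $X_t$ plus its compensated jumps of size at most $\rho$. It is an independent summand of $X_t$, with covariance $\Sigma\ge c_0M^2\rho^2I$. Write $e^{-\Psi}$ for the characteristic function of $\Sigma^{-1/2}Y$. This vector is centred, has identity covariance, and has jumps bounded by $c_0^{-1/2}$. So $|\nabla\Psi(\zeta)|\le C|\zeta|$, and the derivatives of $\Psi$ of each order $\ge2$ are bounded, uniformly in $t$ and $\rho$.

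Consider $m(\zeta)=\chi(\rho\Sigma^{-1/2}\zeta)\,e^{-\Psi(\zeta)}$. On its support $|\zeta|\ge cM$. There also $\operatorname{Re}\Psi(\zeta)\ge|\zeta|^2/3$, because $1-\cos u\ge u^2/3$ for $|u|\le2$. Since $\|\rho\Sigma^{-1/2}\|\le C$, we obtain
$$\|\check m\|_{L^1}\le C\|m\|_{H^d}\le Ce^{-cM^2}.$$

The norm $\|\check m\|_{L^1}$ is invariant under linear changes of variable in $m$. Hence $\|\Delta_\rho\mu_t\|_{L^1}\le Ce^{-cM^2}$. Bernstein's inequality gives $\|\nabla\Delta_\rho\mu_t\|_{L^1}\le C\rho^{-1}\exp(-ct\rho^{-\alpha})$. Sum this over $\rho=2^{-i}t^{1/\alpha}$, $i\ge0$. The remaining low-frequency part of $\mu_t$ has a gradient of norm at most $Ct^{-1/\alpha}$. ∎

The next lemma is inspired by the Mineka coupling of random walks. We accept a coupled step only when the new piece of path also survives.

**Lemma 9 (exact translation).** *Let $V$ be open, $y\in V$, $s>0$, $k\in\mathbb N$ and $w\in\mathbb R^d$. Suppose that*
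$$\mathbb P^y(\tau_V>s)\ge2e^{-k}\qquad\text{and}\qquad|w|\,G\big(s/(16k)\big)\le k/2 .$$
*Then*
$$\mathbb P^y\big(X_t\in V+[0,w]\text{ for }t\le s/2,\ \ X_t\in V+w\text{ for }s/2\le t\le s\big)\ge e^{-7k}.$$

*Proof.* Put $\eta=s/(16k)$ and $z=w/k$. The laws of $X_\eta$ and $X_\eta+z$ are at total variation distance at most $|z|G(\eta)/2\le1/4$. So there are independent pairs of paths $(\omega_i,\omega_i')$, $1\le i\le8k$, such that $\omega_i$ and $\omega_i'$ each have the law of $X-X_0$ on $[0,\eta]$, and
$$\mathbb P\big(\omega_i'(\eta)=\omega_i(\eta)+z\big)\ge3/4.$$
Build $X$ from $y$ by concatenating the $\omega_i$, and continue it independently after time $s/2$. Write $x_i=X_{(i-1)\eta}$.

Call $i$ *fatal* if $x_i+\omega_i$ does not stay in $V$. Call $i$ *successful* if $x_i+\omega'_i$ stays in $V$ and $\omega'_i(\eta)=\omega_i(\eta)+z$.

Condition on the first $i-1$ pairs, and let $f$ be the conditional probability that $i$ is fatal. Since $\omega_i'$ has the same law as $\omega_i$, the index $i$ is successful with conditional probability at least $3/4-f$. So it is fatal or successful with conditional probability at least $3/8$.

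The number of such indices therefore dominates a binomial variable with parameters $(8k,3/8)$. By Hoeffding's inequality, it is less than $k$ with probability at most $e^{-k}$.

On $\{\tau_V>s\}$ no index is fatal. So with probability at least $e^{-k}$, we have $\tau_V>s$ and at least $k$ successful indices. Hence there is a *deterministic* set $I$ of $k$ indices such that
$$\mathbb P(\tau_V>s\text{ and all }i\in I\text{ are successful})\ge2^{-8k}e^{-k}\ge e^{-7k}.$$

Replace $\omega_i$ by $\omega'_i$ for $i\in I$. As $I$ is deterministic, the new process has the same law as $X$. On the event above it stays in $V+\{0,z,\dots,kz\}$, and it equals $X+w$ on $[s/2,s]$. ∎

**Lemma 10 (steering).** *Assume (O$_\alpha$) and fix $0<\beta<\alpha$. Let $0<R\le1/2$, $T>0$ and $|w|\le1$. There is a process $(A_t)_{t\le T}$, independent of $X$ and starting at $0$, with the following properties.*

*(i) $\mathbb P\big(\sup_{t\le T}|A_t-tw/T|\ge R\big)\le R$.*

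*(ii) The law of $X+A$ on $[0,T]$ has a density $Z$ with respect to the law of $X$, and*
$$\mathbb EZ^2\le\exp\big(C|w|^2R^{\beta-2}/T\big).$$

*Proof.* Put $v=w/T$ and $r=R/(M\log(1/R))$, where $M$ is a large constant.

*Step 1: representing the velocity.* By Dini's theorem, for small $\varepsilon$ the finite measure $\nu'=\nu|_{\{\varepsilon<|z|\le r\}}$ satisfies
$$\langle\theta,Q\theta\rangle+\int\langle\theta,z\rangle_+^2\,d\nu'\ge\sigma(r)^2/4,\qquad|\theta|=1.$$
The left side is the squared support function of the compact convex set
$$\Big\{Q^{1/2}u+\int zg\,d\nu' :\ g\ge0,\ |u|^2+\int g^2d\nu'\le1\Big\}.$$
This set therefore contains the centred ball of radius $\sigma(r)/2$. So there are $u$ and $g\ge0$ with
$$v=Q^{1/2}u+\int zg\,d\nu',\qquad|u|^2+\int g^2d\nu'\le4|v|^2/\sigma(r)^2.\tag{5}$$

*Step 2: feedback.* Adding Poisson jumps with intensity $\pi=g\nu'$ would give the correct mean. Without an upper bound on $\nu$, however, their fluctuations could be much larger than $R$. We therefore choose the added jumps adaptively.

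The set $\mathcal Z=\{\int zh\,d\pi:|h|\le1\}$ is compact, convex and symmetric, with support function $\int|\langle\theta,z\rangle|\,d\pi$. By John's theorem in its linear span, $E\subset\mathcal Z\subset\sqrt d\,E$ for a centred, possibly degenerate ellipsoid $E$. Use coordinates along the axes of $E$, and denote its semi-axes by $\sqrt d\,b_i$. Then
$$(\pm b_1,\dots,\pm b_d)\in\mathcal Z,\qquad b_i\le\int|z_i|\,d\pi\le d\,b_i .$$
For each $\epsilon\in\{\pm1\}^d$ choose $h_\epsilon$ with $|h_\epsilon|\le1$ and $\int z_ih_\epsilon\,d\pi=-\epsilon_ib_i$ for all $i$.

Take an independent Poisson process on $[0,T]\times\mathbb R^d$ with the finite intensity $2\,dt\,\pi(dz)$, and go through its points in time order. Keep the point $(t,z)$ with probability $(1+h_\epsilon(z))/2$, where $\epsilon$ is the sign vector of $W_{t-}$ (with $\operatorname{sign}0=1$). Here
$$A_t=tQ^{1/2}u+\sum_{\text{kept }(t',z),\ t'\le t}z,\qquad W_t=A_t-tv .$$

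*Step 3: proof of (i).* The coordinate $W^i$ has compensated drift $-b_i\operatorname{sign}W^i$. Its jumps are bounded by $r$, and its quadratic variation rate is at most $2rd\,b_i$. Let $\xi=1/(2dr)$. By Taylor's formula, the drift of $\cosh(\xi W^i)$ is at most
$$-\xi b_i|\sinh\xi W^i|+\xi^2e^{\xi r}rd\,b_i\cosh\xi W^i\le\xi b_i\big(\cosh\xi W^i-|\sinh\xi W^i|\big)\le\xi b_i .$$
Thus $\cosh(\xi W^i_t)+\xi b_i(T-t)$ is a nonnegative supermartingale.

By (5) and Cauchy–Schwarz, $b_i\le C|v|/\sigma(r)$, so $\xi b_iT\le Cr^{-2}$. The maximal inequality gives
$$\mathbb P\Big(\sup_{t\le T}|W_t|\ge R\Big)\le Cr^{-2}\exp\Big(-\frac{R}{2d^{3/2}r}\Big).$$
If $M$ is large, this is at most $R$ for all $R\le1/2$.

*Step 4: proof of (ii).* This is a second moment computation of the kind used for planted random structures. Let $\Pi$ be the Poisson process of those jumps of $X$ that have intensity $m=dt\,\nu'(dz)$. Let $\Xi$ be the set of kept points, and let $\Lambda=\sum_nm^{\otimes n}/n!$, viewed as a measure on finite sets.

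The set $\Xi$ is contained in a Poisson process of intensity $2g\,m$. So it has a density $f$ with respect to $\Lambda$. Its correlation function $\varrho(c)=\int f(c\cup a)\,\Lambda(da)$ is characterized by $\mathbb E\sum_{c\subset\Xi}F(c)=\int F\varrho\,d\Lambda$ for $F\ge0$. The same containment therefore gives
$$\varrho(c)\le\prod_{(t,z)\in c}2g(z)\qquad\text{for }\Lambda\text{-a.e. }c.$$

By the multivariate Mecke equation [LP, Chapter 4], the law of $\Pi\cup\Xi$ has density $Z'=\sum_{a\subset\Pi}f(a)$ with respect to the law of $\Pi$. Split each pair of subsets $a,a'$ into $a\cap a'$, $a\setminus a'$ and $a'\setminus a$. The same equation then gives
$$\mathbb EZ'^2=\int\varrho^2\,d\Lambda\le\exp\Big(4T\int g^2d\nu'\Big).$$

The Cameron–Martin density for the shift $tQ^{1/2}u$ has second moment at most $e^{T|u|^2}$. Passing from the driving noises to the path replaces the product density by a conditional expectation, which does not increase its second moment. By (5),
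$$\mathbb EZ^2\le\exp\big(16T|v|^2/\sigma(r)^2\big).$$
Finally, $\sigma(r)^2\ge c_0r^{2-\alpha}\ge cR^{2-\beta}$. ∎

By Cauchy–Schwarz, every measurable set $E$ of paths satisfies
$$\mathbb P(X\in E)\ge\mathbb P(X+A\in E)^2/\,\mathbb EZ^2.\tag{6}$$
Combining this with (1), for $T\le R^2/(2C_0)$ we obtain
$$\mathbb P\Big(\sup_{t\le T}|X_t-tw/T|<2R\Big)\ge\tfrac1{16}\exp\big(-C/(R^2T)\big).\tag{7}$$
In particular, under (O$_\alpha$) the process follows segments. By Lemma 7, $p_D>0$ in all cases of Theorem 2.

## 5. Proof of Theorem 2

The hypotheses are invariant under $X\mapsto-X$. By Lemma 5(a), it suffices to verify the assumption of Lemma 6.

Cover $\partial D$ by finitely many charts. This gives constants $R_0,\kappa\in(0,1)$ and a compact $K\subset D$ with the following property. For each $y\in D$ there is a unit vector $e$ such that $V_y=D\cap B(y,R_0)$ satisfies
$$V_y+[0,R_0e]\subset D,\qquad V_y+R_0e\subset K,\tag{8}$$
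and, if $\gamma>0$,
$$V_y+B(ae,\kappa a^{1/\gamma})\subset D\qquad\text{for }0<a\le R_0.\tag{9}$$
If $y$ is within $3R_0$ of $\partial D$, take for $e$ the upward direction of a chart containing $B(y,10R_0)$. Otherwise any $e$ will do.

### 5.1. Survival forces a large ground state

**Proposition 11.** *Assume (O$_\alpha$) and $\gamma>0$. Fix $0<\beta<\alpha$ and put $\theta=2-(2-\beta)/\gamma$. There are $c_1,C>0$ with the following property. If $0<s\le1$, $k\in\mathbb N$,*
$$\mathbb P^y(\tau_{V_y}>s)\ge2e^{-k},\qquad0<a\le b\le R_0,\qquad a\le c_1k(s/k)^{1/\beta},$$
*then*
$$\log\frac1{\varphi(y)}\le C\Big(k+\frac{a^\theta+b^\theta}{s}\log^2\frac2a+b^{-4/\gamma}\Big).$$

*Proof.* Let $\delta(x)=\operatorname{dist}(x,D^c)$. Apply (7) with $2R=\min(\delta(x),R_0)$, $T=R^2/(2C_0)$ and $w=R_0e$, where $e$ is the direction attached to $x$. With (8) and (2), this gives the crude bound
$$\log(1/\varphi(x))\le C\delta(x)^{-4},\qquad x\in D.\tag{10}$$

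Now let $e$ be the direction attached to $y$. Choose $m\ge1$ such that $a_0=2^{-m}b\in(a/4,a/2]$, and put $a_i=2^ia_0$. If $c_1$ is small, Lemma 8 allows us to apply Lemma 9 with $w=a_0e$. So with probability at least $e^{-7k}$, the process stays in $D$ up to time $s$ and lies in $V_y+a_0e$ throughout $[s/2,s]$.

Divide $[s/2,s]$ into equal intervals $I_0,\dots,I_{m-1}$. On $I_i$ use an independent process from Lemma 10, with displacement $a_ie$ and accuracy $r_i=\kappa a_i^{1/\gamma}/4$. Let $A$ be their concatenation, with $A=0$ on $[0,s/2]$. We have $\sum_{l\le i}r_l\le2r_i\le1/2$.

So with probability at least $1/2$, every piece achieves its accuracy. In that case, for $t\in I_i$, the point $a_0e+A_t$ is within $\kappa a_i^{1/\gamma}/2$ of some $a'e$ with $a_i\le a'\le a_{i+1}$. At $t=s$ we may take $a'=b$.

By (9) and independence, with probability at least $e^{-7k}/2$ the path $X+A$ stays in $D$ and ends at distance at least $\kappa b^{1/\gamma}/2$ from $D^c$. The densities for the different intervals are independent and multiply. So (6) gives
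$$\mathbb P^y\big(\tau_D>s,\ \delta(X_s)\ge\kappa b^{1/\gamma}/2\big)\ge\tfrac14\exp\Big(-14k-\frac{Cm}{s}\sum_{i<m}a_i^\theta\Big).$$
Here $m\le C\log(2/a)$ and $a_i^\theta\le C(a^\theta+b^\theta)$. Now apply (2) and (10). ∎

### 5.2. Proof of (a)

Choose $\beta<\alpha$ with $\gamma>1-\beta/2$, so that $\theta>0$. Let $s$ be small, and suppose $\mathbb P^y(\tau_D>s)\ge1/2$. By (1), $\mathbb P^y(\tau_{V_y}>s)\ge2e^{-2}$.

Apply Proposition 11 with $k=2$, $a=cs^{1/\beta}$ and $b=s^{\gamma/8}$. For some fixed $\varepsilon\in(0,1)$ it gives
$$\log(1/\varphi(y))\le C\big(s^{-1+\theta\gamma/8}\log^2(1/s)+s^{-1/2}\big)\le s^{-1+\varepsilon}.$$

For large $j$ take $s=j^{-1/(1-\varepsilon)}$. It follows that $\mathbb P^y(\tau_D>s)<1/2$ for every $y\in U_j$. By the Markov property,
$$\sup_y\mathbb P^y(\tau_{U_j}>5js)\le2^{-5j}\le e^{-3j}.$$
The numbers $s_j=5j^{-\varepsilon/(1-\varepsilon)}$ are summable over powers of $2$, so Lemma 6 applies. ∎

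### 5.3. A dichotomy

Symmetry or stability improves the threshold because it turns survival for a short time into survival for a long time within one chart.

**Lemma 12.** *In cases (b) and (c) there is $C_1$ such that, for all large $\lambda$ and every open $U\subset D$, one of the following holds.*

*(i) $\sup_y\mathbb P^y(\tau_U>t)\le\lambda^{C_1}e^{-\lambda t}$ for all $t>0$.*

*(ii) For each $s\ge1/\lambda$ there is $y\in U$ with $\mathbb P^y(\tau_{V_y}>s)\ge e^{-C_1\lambda s}$.*

*Proof. Symmetric case.* Let $\mathcal E$ be the Dirichlet form of $X$, and put
$$\lambda(U)=\inf\{\mathcal E(f):f\in C_c^\infty(U),\ \|f\|_2=1\}.$$
Then $\|P^U_t\|_{2\to2}=e^{-\lambda(U)t}$. By (4), $\|p_t\|_2\le t^{-C}$ for small $t$. Here we use Lemma 8 in case (b). In case (c) we use $G(t)\le C/t$, which holds because $G$ is monotone and integrable.

If $\lambda(U)\ge\lambda$, then for $t\ge1/\lambda$,
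$$\mathbb P^y(\tau_U>t)\le\|p_{1/\lambda}\|_2\,e^{-\lambda(t-1/\lambda)}|D|^{1/2},$$
and (i) follows.

Otherwise, take $f\in C_c^\infty(U)$ with $\|f\|_2=1$ and $\mathcal E(f)<\lambda$. We localize it in the standard way. Fix $\chi\in C_c^\infty(B(0,R_0/2))$ with $\|\chi\|_2=1$, and put $f_x=f\chi(\cdot-x)$. Then
$$\int\|f_x\|_2^2\,dx=1,\qquad\int\mathcal E(f_x)\,dx\le2\mathcal E(f)+2\mathcal E(\chi)<3\lambda .$$
So $\lambda(U\cap B)\le3\lambda$ for some ball $B$ of radius $R_0/2$. By Schur's test,
$$\sup_y\mathbb P^y(\tau_{U\cap B}>s)\ge\|P_s^{U\cap B}\|_{2\to2}\ge e^{-3\lambda s}.$$
Since $U\cap B\subset V_y$ for $y\in U\cap B$, (ii) follows.

*Stable case.* The density $p_1$ is continuous, and it is positive by Lemma 7 applied to large balls. By scaling there is $q\in(0,1)$ such that
$$p_\eta\ge q/|B(0,\rho)|\quad\text{on }B(0,2\rho),\qquad\text{whenever }\rho=\eta^{1/\alpha}.$$
Put $\varepsilon=q^2/16$ and $\eta=\varepsilon/(2\lambda)$. If $\mathbb P^y(\tau_D>2\eta)\le1-\varepsilon$ for all $y\in U$, iteration gives (i).

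Otherwise, by (1), there is $y\in U$ with $\mathbb P^y(\tau_{V_y}\le2\eta)\le2\varepsilon$. Put
$$f(x)=\mathbb P^x(\tau_{V_y}\le\eta),\qquad H=\{x\in B(y,\rho):f(x)\le q/4\}.$$
Then $y\in H$. Moreover $\mathbb E^yf(X_\eta)\le2\varepsilon$, which forces $|H|\ge|B(y,\rho)|/2$. So for $x\in H$,
$$\mathbb P^x(X_\eta\in H,\ \tau_{V_y}>\eta)\ge q/2-q/4 .$$
Hence $\mathbb P^y(\tau_{V_y}>n\eta)\ge(q/4)^n$ for all $n$, which gives (ii). ∎

### 5.4. Proof of (b) for $\gamma>0$

By (a) we may assume $\gamma<1$. Choose $\beta$ with $1-\gamma<\beta<\min(\alpha,1)$. For large $\lambda$ put
$$\rho=\lambda^{-1/\beta},\qquad s=\rho^{\beta+\gamma-1}\in[1/\lambda,1],\qquad k=\lceil C_1\lambda s\rceil+1\asymp\rho^{\gamma-1}.$$
Then $k(s/k)^{1/\beta}\asymp\rho^\gamma$.

If $y$ is as in Lemma 12(ii), Proposition 11 applies with $a=c\rho^\gamma$ and $b=R_0$. For some fixed $\varepsilon\in(0,1)$ it gives
$$\log(1/\varphi(y))\le C\big(\rho^{-(1-\gamma)}+\rho^{-(\beta+\gamma-1)}\big)\log^2\lambda\le\lambda^{1-\varepsilon},$$
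because both $1-\gamma$ and $\beta+\gamma-1$ are less than $\beta$.

So (ii) is impossible for $U=U_j$ and $\lambda=j^{1/(1-\varepsilon)}$ when $j$ is large. Therefore (i) holds, and Lemma 6 applies with $s_j=4j/\lambda$. ∎

### 5.5. Proof of (c), and of (b) for $\gamma=0$

In the second case $\alpha>1$, so by Lemma 8 we have $\int_0^1G<\infty$ in both cases. For large $j$ put
$$k=j/8,\qquad\eta_j=j^{-2}+\inf\{t>0:G(t)\le k/2\}.$$
Then $G(\eta_j)\le k/2$. Since $G$ is nonincreasing and integrable near $0$, the layer-cake formula gives $\sum_jj\eta_j<\infty$.

Let $\lambda=1/(32C_1\eta_j)$ and $s=16k\eta_j$, so that $C_1\lambda s=k/2$. Suppose Lemma 12(ii) holds for $U_j$. Then Lemma 9 applies at some $y\in U_j$, with $w=R_0e$. By (8) and (2),
$$\varphi(y)\ge e^{-7k}\min_K\varphi>e^{-j}$$
for large $j$, a contradiction. So (i) holds. As $\lambda\le Cj^2$, Lemma 6 applies with $s_j=4j/\lambda=128C_1j\eta_j$. ∎

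## 6. Proof of Theorem 3

In both parts we contradict Lemma 5(b).

### 6.1. A cusp in a missing direction

Choose coordinates $x=(x',x_d)$ and $\kappa>0$ such that $\nu$ does not charge the cone $\{|z'|<\kappa z_d\}$. Let $\gamma=1-\alpha$ and
$$D=\{x:\ 0<x_d<b,\ |x'|<x_d^{1/\gamma}\},$$
where $b$ is so small that $2b^{1/\gamma}\le\kappa b/3$. This is a $C^\gamma$ domain. Start at $x_0=(0,a)$ with $a$ small, and put $r=(3a)^{1/\gamma}$, so that $a/r=r^{-\alpha}/3$.

We have $B(x_0,cr)\subset D$. By scaling, and by using the ground state of a ball,
$$\mathbb P^{x_0}(\tau_D>t)\ge c\exp(-Ctr^{-\alpha}).$$

Consider an upward jump from $x\in\bar D$ with $x_d\le2a$ to $y\in D$. It satisfies
$$\kappa(y_d-x_d)\le|y'-x'|\le2y_d^{1/\gamma}\le\kappa y_d/3.$$
So $y_d\le3a$, and then $y_d-x_d\le2r/\kappa$.

Since $\alpha<1$, the process is the sum of its jumps. A given compact $K\subset D$ lies in $\{x_d>2a\}$ for small $a$. To reach $K$ inside $D$, the upward jumps of the last coordinate of size at most $2r/\kappa$ must therefore sum to at least $a$. The exponential Chebyshev inequality gives
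$$\mathbb P^{x_0}(X_t\in K,\tau_D>t)\le\exp\Big(-\frac ar+t\int_{0<z_d\le2r/\kappa}(e^{z_d/r}-1)\,\nu(dz)\Big)\le\exp\big(-(\tfrac13-Ct)r^{-\alpha}\big).$$
For a small fixed $t$, the ratio of the two probabilities tends to $0$ as $a\to0$. ∎

### 6.2. A nonsymmetric trap

In this example a drift pushes the process down a cusp. The process survives by jumping to a second cusp and back to a higher point of the first. These jumps work only at certain heights, so they do not help it to escape.

**The process.** Since $\gamma<1-\alpha/2$, we can choose $\vartheta$ with $\max(0,\gamma+\alpha-1)<\vartheta<\alpha/2$. Then
$$\gamma+\vartheta<1<2-\alpha+\vartheta-\gamma.\tag{11}$$

Let $\rho_n\le e^{-n}$ be a very rapidly decreasing sequence with $\rho_1$ small. Put $E=(0,\frac1{10}]\setminus\bigcup_n(\rho_n^3,\rho_n)$, and define a Lévy measure on $[-\frac1{10},\frac1{10}]$ by
$$m(du)=1_E(|u|)\frac{du}{|u|^{1+\alpha}}+\sum_n\rho_n^{-4-\alpha}\big(\delta_{\rho_n^3}+\delta_{-\rho_n^3}\big)+\sum_n\rho_n^{-\alpha}\,\delta_{\rho_n^{\alpha-\vartheta}} .$$
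The last sum has second moment $\sum_n\rho_n^{\alpha-2\vartheta}<\infty$.

If the sequence decreases fast enough, then for each $\rho=\rho_n$ the measure $m$ does not charge $\{\rho^3<|u|<\rho\}$, and uniformly in $n$,
$$m(|u|\ge\rho)\le C\rho^{-\alpha},\qquad v:=\int_{|u|<\rho}u^2\,dm\asymp\rho^{2-\alpha},\qquad b:=\int_{|u|\ge\rho}u\,dm\asymp\rho^{-\vartheta}.\tag{12}$$
We also require that $a_n=\rho_n^\gamma/6$ satisfies $a_1\le1/100$ and $a_{n+1}\le a_n/100$.

Let $Y^1,Y^2$ be independent mean-zero Lévy processes with Lévy measure $m$ and no Gaussian part. Put $o=(10,0)$. Let $J$ be an independent compound Poisson process which makes each of the jumps
$$z_n=o+(a_n,-a_n),\qquad z_n'=-o+(-a_n,2a_n)$$
at rate $2^{-n}$. Define
$$X_t=X_0+Y^1_t\,(1,1)+Y^2_t\,(-1,1)+J_t .$$

For either sign and small $r$, we have $\int_{0<\pm u\le r}u^2\,dm\ge cr^{2-\alpha}$. If $r\in[\rho_n^3,2\rho_n]$ for some $n$, this comes from the atoms at $\pm\rho_n^3$. Otherwise it comes from the density on $[r/2,r]$. Hence $X$ satisfies (O$_\alpha$).

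**The domain.** Let
$$\mathcal C=\{x\in B(0,1):x_2>0,\ |x_1|<x_2^{1/\gamma}/100\},\qquad\mathcal C'=o+\{(x_2,x_1):x\in\mathcal C\}.$$
Join the wide ends of these cusps to obtain a $C^\gamma$ domain $D$ with $D\cap B(0,1)=\mathcal C$ and $D\cap B(o,1)=\mathcal C'$, disjoint from $B(-o,1)\cup B(2o,1)$. Define the *height* of a point to be $x_2$ on $\mathcal C$ and $x_1-10$ on $\mathcal C'$.

Fix a large $n$, write $\rho=\rho_n$ and $a=a_n$, and start at $x_0=(0,2a)$. Decompose
$$Y^i_t=M^i_t-bt+(\text{sum of the jumps with }|u|\ge\rho).$$
Here $M^i$ is a mean-zero Lévy process with variance $vt$ and jumps bounded by $\rho^3$. Put $\Delta=a/(2b)\asymp\rho^{\gamma+\vartheta}$.

**Lower bound for survival.** Fix a small $c_2>0$, and consider three independent events.

1. Neither $Y^i$ has a jump with $|u|\ge\rho$ before time $1$. By (12), this has probability at least $\exp(-C\rho^{-\alpha})$.

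2. We have $\sup_{t\le1}|M^i_t|\le c_2\rho$ for $i=1,2$. The process $\rho^{-1}M^i_{\rho^2t/v}$ converges to standard Brownian motion as $n\to\infty$. So from any point of $[-c_2/2,c_2/2]$, with probability at least $c$ it stays in $[-c_2,c_2]$ for unit time and ends in $[-c_2/2,c_2/2]$. Iterating $\lceil v/\rho^2\rceil$ times shows that this event has probability at least $\exp(-C\rho^{-\alpha})$.

3. For each integer $1\le k\le1/\Delta$, the process $J$ makes one jump $z_n$ during $(k\Delta,k\Delta+\rho^2)$ and one jump $z_n'$ during $(k\Delta+\rho^2,k\Delta+2\rho^2)$. It makes no other jump before time $2$. This has probability at least $c(2^{-n}\rho^2)^{2/\Delta}$.

On these events, the drift $(0,-2b)$ lowers the process by $a$ in each period of length $\Delta$, and $z_n+z_n'=(0,a)$ restores it. The path stays within $4c_2\rho+4b\rho^2$ of the set $(\{0\}\times[a,2a])\cup\{o+(a,0)\}$. That set is at distance at least $c\rho$ from $D^c$, so the path survives. By (11) and $\alpha\le1$,
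$$\mathbb P^{x_0}(\tau_D>1)\ge\exp(-C/\rho).\tag{13}$$

**Upper bound for escape.** Consider a jump into $D$ from a point of one of the closed cusps at height at most $5a$.

* A diagonal jump $u(\pm1,1)$ stays in the same cusp and satisfies $|u|\le(10a+|u|)/100$. So $|u|\le a$, and then $|u|\le2(6a)^{1/\gamma}/100<\rho$. It is therefore a jump of $M^1$ or $M^2$.

* A jump of $J$ from $x\in\bar{\mathcal C}$ must be some $z_k$, and it requires $|x_2-a_k|\le(x_1+a_k)/100$. A jump of $J$ from $o+y\in\bar{\mathcal C}'$ must be some $z_k'$, and it requires $|y_1-a_k|\le(y_2+2a_k)/100$. In both cases the initial height lies in $[a_k/2,2a_k]$, and the final height is at most $3a_k$. Thus $k\ge n$, and the final height is at most $3a$.

For large $n$, a given compact $K\subset D$ contains no point of height at most $5a$. To reach $K$, the path must therefore climb within one cusp from height at most $4a$ to height at least $5a$, using only $M^1$, $M^2$ and the drift. During this climb the sum of the two coordinates increases by at least $a/2$. Hence
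$$M^1_t-M^1_s-b(t-s)\ge a/4\qquad\text{for some }0\le s<t\le1.$$

Let $s_0$ be the largest multiple of $a/(16b)$ not exceeding $s$. Then either $M^1_{s_0}-M^1_s\ge a/16$, or $M^1_t-M^1_{s_0}-b(t-s_0)\ge a/8$. In both cases
$$|M^1_{t'}-M^1_{s_0}|\ge a/32+b(t'-s_0)/2\qquad\text{for some }t'\ge s_0 .$$

Put $\xi=b/(2v)$. Since $\xi\rho^3\le1$, the processes $\exp(\pm\xi M^1_t-\xi bt/2)$ are supermartingales. So for each of the at most $C/\rho$ values of $s_0$, the last event has probability at most $2e^{-\xi a/32}$. By (12),
$$\mathbb P^{x_0}(X_1\in K,\tau_D>1)\le C\rho^{-1}\exp\big(-c\rho^{-(2-\alpha+\vartheta-\gamma)}\big).$$
By (11) and (13), $\mathbb P^{x_0}(X_1\in K\mid\tau_D>1)\to0$ as $n\to\infty$. ∎

## 7. Remarks

The proof of (b) ⇒ (c) in Theorem 1 also works for disconnected sets. It needs only that $p_D>0$, and that $\nu(D-z)>0$ and $\nu(z-D)>0$ for every $z\in\partial D$. The implication (a) ⇒ (b) is false for $d=1$, as Brownian motion shows.

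We do not decide the endpoint $\gamma=1-\alpha/2$ in Theorem 2(a), the optimal nonsymmetric threshold for $\alpha>1$, or the case $\alpha=1$, $\gamma=0$ of Theorem 2(b).
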